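\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Misiurewicz's theorem for Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05}

\begin{document}

\begin{abstract}
By a theorem that goes back to Misiurewicz, the map $z\mapsto\kappa e^z$ has empty Fatou set for $\kappa>1/e$. Tsantaris extended this to three dimensions: a symmetric Zorich map has Julia set $\R^3$ if its scale factor $\lambda$ and its parameter $\nu$ exceed explicit bounds. We give a short proof of that theorem, based on one weighted volume inequality and an elementary fact about a single orbit. With the same bound on $\lambda$, the proof gives the optimal range $\nu\lambda>1/e$. One further estimate shows that every scale factor is admissible when $\nu$ is large, which answers a question of Tsantaris.
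\end{abstract}

\maketitle

\section{Introduction}

The dynamics of the exponential maps $z\mapsto\kappa e^z$, $\kappa>0$, changes abruptly at $\kappa=1/e$. Up to this value the Julia set is a nowhere dense union of curves, as described by Devaney and Krych \cite{DK}. Beyond it the Julia set is the whole plane. The latter result is due to Misiurewicz \cite{Mis}, whose argument for $\kappa=1$ extends to all $\kappa>1/e$.

In $\R^3$ the role of the exponential is played by the quasiregular maps of Zorich \cite{Zor}, and a notion of Julia set is provided by the work of Bergweiler and Nicks \cite{Ber13,BN}. The counterpart of the Devaney--Krych theorem was obtained in \cite{Ber10} and \cite[Section 7]{BN}, and that of Misiurewicz's theorem by Tsantaris \cite{Tsa}. Our purpose is to give a simpler proof of Tsantaris's theorem.

We first describe the maps considered in \cite{Tsa}. Let $Q=[-1,1]^2$, and let $\mathfrak h=(\mathfrak h_1,\mathfrak h_2,\mathfrak h_3)$ be a sense-preserving map of $Q$ onto the closed upper unit hemisphere such that
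\[
L^{-1}|u-v|\le|\mathfrak h(u)-\mathfrak h(v)|\le L|u-v|,\qquad u,v\in Q,
\]
and
\begin{equation}\label{sym}
\mathfrak h_1(s,s)=\mathfrak h_2(s,s),\qquad \mathfrak h_1(s,-s)=-\mathfrak h_2(s,-s),\qquad |s|\le1.
\end{equation}
Given a \emph{scale factor} $\lambda>0$, put $h(u)=\lambda\mathfrak h(u/\lambda)$ for $u\in\lambda Q$. Extend $h$ to $\R^2$ by reflection, that is, by
\begin{equation}\label{reflect}
h(u_1+2\lambda j,u_2+2\lambda k)=\sigma^{j+k}\,h\bigl((-1)^ju_1,(-1)^ku_2\bigr),\qquad u\in\lambda Q,\quad j,k\in\Z,
\end{equation}
where $\sigma$ is the reflection in the plane $x_3=0$. The \emph{Zorich map} with parameter $\nu>0$ is the quasiregular map
\[
\mathcal Z_\nu:\R^3\to\R^3,\qquad \mathcal Z_\nu(x_1,x_2,x_3)=\nu e^{x_3}h(x_1,x_2).
\]

\begin{theorem}\label{main}
Let $\lambda>L^5$ and $\nu\lambda>1/e$. Then $\bigcup_{n\ge1}\mathcal Z_\nu^n(U)=\R^3\setminus\{0\}$ for every non-empty open set $U\subset\R^3$. In particular, the Julia set of $\mathcal Z_\nu$ is $\R^3$.
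\end{theorem}

\begin{remark}
In \cite[Theorem 1]{Tsa} and the remark following it, this is proved for $\lambda>L^5$ and $\nu>\sqrt{2L/\lambda}$. These hypotheses give $\nu\lambda>\sqrt{2L\lambda}>1$, so Theorem~\ref{main} contains that result. The bound $1/e$ cannot be lowered. Indeed, if $\nu\lambda\le1/e$, then $\mathcal Z_\nu$ maps the open unit ball into itself, and this ball misses the Julia set.
\end{remark}

Several ingredients of our proof come from \cite{Tsa}, although all are proved again here. They are the passage from the $x_3$-axis to the planes $x_1=\pm x_2$ and then to $\R^3$, the partition of space into beams, the lower bounds for the Jacobian, and the estimates collected in Lemma~\ref{basic}. The first of those estimates is modelled on \cite[Lemma 1]{Mis}.

The difference lies in how expansion of volume is turned into a contradiction. The beams have infinite volume. In \cite{Tsa} they are therefore cut along preimages of the boundaries of beams, the volumes of the pieces are computed, and the images of an open set are followed from piece to piece. This requires a case analysis, a quantitative study of orbits that shadow the orbit of $0$, and a separate argument in the planes. We use instead a weight for which a whole beam has finite mass. A single inequality, valid both in the planes and in space, then bounds the expansion along almost every orbit of a ball whose images avoid the boundaries of the beams (Lemma~\ref{volume}). A few lines show that no orbit at all obeys this bound (Lemma~\ref{orbit}). For the exponential map, arguments along one orbit appear in \cite{MR,SR}, and in \cite{HY} for non-autonomous iteration. There the upper bound comes from the Schwarz--Pick lemma, for which Lemma~\ref{volume} is our substitute.

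Having to deal with only one orbit also lets us answer \cite[Question 1]{Tsa}. The next result includes the unscaled maps, for which $\lambda=1$.

\begin{theorem}\label{allscales}
For every $\lambda>0$ there is a constant $\nu_0=\nu_0(\lambda,L)$ such that the conclusions of Theorem~\ref{main} hold for all $\nu>\nu_0$.
\end{theorem}

Section~\ref{prelim} fixes notation and treats the $x_3$-axis. Section~\ref{cells} contains the volume inequality, and Section~\ref{proofmain} completes the proof of Theorem~\ref{main}. Section~\ref{remarks}, which is not needed for Theorem~\ref{main}, contains the proof of Theorem~\ref{allscales} and a question.

\section{Preliminaries and background}\label{prelim}

Throughout, $f=\mathcal Z_\nu$, $\kappa=\nu\lambda$ and $p(x_1,x_2,x_3)=(x_1,x_2)$. The open ball with centre $a$ and radius $\rho$ is denoted by $B(a,\rho)$.

Following \cite{BN}, a point lies in the \emph{Julia set} of $f$ if $\R^3\setminus\bigcup_{n\ge1}f^n(U)$ has conformal capacity zero for each of its neighbourhoods $U$. About capacity we need only know that it vanishes for a point and does not vanish for a set with interior. We use two other standard results. First, non-constant quasiregular maps are open \cite[Theorem I.4.1]{Ric}, so $f$ is open. Second, a locally Lipschitz map $g:\R^d\to\R^d$ is differentiable almost everywhere and satisfies the area formula
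\begin{equation}\label{area}
\int_K\varphi(g(x))\,|\det Dg(x)|\,dx=\int_{g(K)}\varphi(y)\,\#\bigl(K\cap g^{-1}(y)\bigr)\,dy
\end{equation}
for compact $K$ and continuous $\varphi\ge0$; see \cite[Sections 3.1 and 3.3]{EG}.

We call the squares $\lambda Q+2\lambda(j,k)$, $j,k\in\Z$, \emph{tiles}. On each tile $h$ is an $L$-bi-Lipschitz map onto a closed hemisphere of radius $\lambda$, and it takes the boundary of the tile onto the equator. Tiles with a common side go to opposite hemispheres. Thus $h$ is $L$-Lipschitz on $\R^2$, with period $4\lambda$ in each variable. Moreover $|f(x)|=\kappa e^{x_3}$ and $f(\R^3)=\R^3\setminus\{0\}$. By \eqref{sym} we have $\mathfrak h(0,0)=(0,0,1)$, and since $\mathfrak h(1,0)$ lies on the equator,
\begin{equation}\label{sqrt2}
L\ge\sqrt2.
\end{equation}

For $x\in\R^3$ and $n\ge0$, let $t_n=t_n(x)$ be the third coordinate of $f^n(x)$, and put
\[
r_n=r_n(x)=|p(f^n(x))|,\qquad D_n=D_n(x)=\prod_{k=0}^{n-1}L\nu e^{t_k},
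\]
with $D_0=1$. The number $D_n$ plays the part of $|(f^n)'|$ for the exponential map.

\begin{lemma}\label{basic}
Every orbit has the following properties.
\begin{enumerate}
\item[(a)] $r_{n+1}\le L\nu e^{t_n}r_n$, and hence $r_n\le r_0D_n$.
\item[(b)] If $r_n\le\lambda$, then $t_{n+1}\ge0$.
\item[(c)] If $\kappa>1/e$ and $r_n\to0$, then $t_n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $p\circ h$ is $L$-Lipschitz and fixes the origin, and (b) because $h(\lambda Q)$ is the upper hemisphere. For (c), fix $c\in(1/e,\kappa)$. Since $h(u)\to(0,0,\lambda)$ as $u\to0$, for large $n$ we have $t_{n+1}\ge ce^{t_n}\ge t_n+1+\log c$, and $1+\log c>0$.
\end{proof}

The next statement is essentially \cite[Proposition 1]{Tsa}. The idea of its proof goes back to \cite[Section 7]{BN}.

\begin{proposition}\label{axis}
Let $\kappa>1/e$. If an open set $U$ meets the $x_3$-axis, then $\bigcup_{n\ge1}f^n(U)=\R^3\setminus\{0\}$.
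\end{proposition}

\begin{proof}
Since $|h|\equiv\lambda$, we have
\[
|f(x)-f(y)|^2=\kappa^2(e^{x_3}-e^{y_3})^2+\nu^2e^{x_3+y_3}|h(p(x))-h(p(y))|^2.
\]
Hence $|f(x)-f(y)|\ge2|x-y|$ whenever $x,y\in\lambda Q\times\R$ and both $|f(x)|$ and $|f(y)|$ are at least $R:=2\max\{1,\lambda L\}$.

Let $a_n=(0,0,t_n)$ be the orbit of a point of $U$ on the axis. By Lemma~\ref{basic}(c), $t_n\to+\infty$. If $t_{n+1}>R+8\lambda$ and $0<\rho\le4\lambda$, then each point of $B(a_{n+1},2\rho)$ has height greater than $R$. It therefore has a preimage in $\lambda Q\times\R$, and by the estimate above this preimage lies in $B(a_n,\rho)$. So $f(B(a_n,\rho))\supset B(a_{n+1},2\rho)$. As $f^n(U)$ is a neighbourhood of $a_n$, repeated doubling gives
\[
f^n(U)\supset B(a_n,4\lambda)\supset[-2\lambda,2\lambda]^2\times[t_n,t_n+\lambda]
\]
for all large $n$. Then $f^{n+1}(U)$ contains the shell $\{y:t_{n+1}\le|y|\le e^\lambda t_{n+1}\}$.

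Given $z\ne0$, choose $y$ with $f(y)=z$. The points $y+(4\lambda j,0,0)$, $j\in\Z$, are all mapped to $z$. The inner radius and the thickness of the shell tend to infinity, so for large $n$ it contains one of these points. Thus $z\in f^{n+2}(U)$.
\end{proof}

\section{The Zorich map on strips and beams}\label{cells}

By \eqref{sym} and \eqref{reflect}, $f$ maps each of the planes $\Pi_\pm=\{x:x_1=\pm x_2\}$ into itself. We treat these planes and the whole space together. Let $(X,Y)$ be one of the three pairs
\begin{equation}\label{pairs}
(\R^3,\ \Pi_+\cup\Pi_-),\qquad(\Pi_+,\ x_3\text{-axis}),\qquad(\Pi_-,\ x_3\text{-axis}).
\end{equation}
Write $d=\dim X$, and let $m$ be $d$-dimensional Lebesgue measure on $X$. In this section $\lambda,\nu>0$ are arbitrary.

Let $W$ be the set of $x\in X$ for which $p(x)$ lies on a diagonal of a tile (if $d=3$), or is the centre of a tile (if $d=2$). By \eqref{sym} and \eqref{reflect} again, $f(W)\subset Y$. We call the components of $X\setminus W$ \emph{cells}. They have the form $S\times\R$, with mutually congruent bounded bases $S$.
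\begin{itemize}
\item If $d=3$, then $S$ is the open square whose vertices are the centres of two adjacent tiles and the endpoints of their common side. This side splits $S$ into an open segment and two open triangles. These three sets are mapped injectively by $h$ into the equator and the two opposite open hemispheres. So $h$ is injective on $S$.
\item If $d=2$, then $S$ is the open segment joining the centres of two tiles that meet at a corner. It lies in these two tiles, so $h$ is at most two-to-one on $S$.
\end{itemize}
The point $f(x)$ determines both $x_3$ and $h(p(x))$. Hence on each cell $f$ is injective if $d=3$, and at most two-to-one if $d=2$.

\begin{lemma}\label{onestep}
If $K$ is a compact subset of a cell and $\varphi:X\to[0,\infty)$ is continuous, then
\[
\int_K(L\nu e^{x_3})^d\,\varphi(f(x))\,dm(x)\le\frac{L^5}{\lambda}\int_{f(K)}\varphi\,dm .
\]
\end{lemma}

\begin{proof}
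Almost every point $u$ of the line or plane $p(X)$ is interior to a tile and is a point of differentiability of $h|_{p(X)}$. At such a point the derivative $T$ of this restriction satisfies $|Tv|\ge|v|/L$. Also $Tv$ is orthogonal to $h(u)$, since $|h|\equiv\lambda$. The derivative of $f|_X$ at $(u,x_3)$ is
\[
(v,s)\mapsto\nu e^{x_3}\bigl(Tv+s\,h(u)\bigr).
\]
One of its singular values is $\lambda\nu e^{x_3}$, and the other $d-1$ are at least $\nu e^{x_3}/L$. Therefore
\[
(L\nu e^{x_3})^d\le\frac{L^{2d-1}}{\lambda}\,|\det D(f|_X)(x)|\qquad\text{a.e. in }X.
\]
Now \eqref{area} gives the required inequality with the constant $L^5/\lambda$ if $d=3$, and with the constant $2L^3/\lambda$ if $d=2$. By \eqref{sqrt2}, $2L^3\le L^5$.
\end{proof}

\begin{lemma}\label{volume}
Let $V$ be a closed ball in $X$ such that $f^n(V)\cap Y=\emptyset$ for all $n\ge1$. Then there is a constant $C$ such that
\[
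\int_V\frac{D_n^{\,d}}{(1+|t_n|)^{3/2}}\,dm\le C\left(\frac{L^5}{\lambda}\right)^n\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Each set $f^k(V)$, $k\ge0$, is compact and connected, and it misses $W$ because $f(W)\subset Y$. So it lies in a cell. Put $w(y)=(1+|y_3|)^{-3/2}$. The integral of $w$ over a cell is a finite number $C$, the same for all cells. Since $D_{j+1}(x)=L\nu e^{x_3}D_j(f(x))$, applying Lemma~\ref{onestep} $n$ times gives
\begin{align*}
\int_VD_n^{\,d}\,(w\circ f^n)\,dm&\le\frac{L^5}{\lambda}\int_{f(V)}D_{n-1}^{\,d}\,(w\circ f^{n-1})\,dm\\
&\le\dots\le\left(\frac{L^5}{\lambda}\right)^n\int_{f^n(V)}w\,dm\le C\left(\frac{L^5}{\lambda}\right)^n.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

It remains to find a lower bound for the expansion along an orbit.

\begin{lemma}\label{orbit}
Let $\kappa>1/e$. There is no $x\in\R^3$ for which $D_n/(1+|t_n|)\to0$.
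\end{lemma}

\begin{proof}
Suppose that $x$ is such a point. Since $|t_{n+1}|\le\kappa e^{t_n}$, we have
\begin{equation}\label{height}
1+|t_{n+1}|\le(1+\kappa)\max\{1,e^{t_n}\}.
\end{equation}
Together with $D_{n+1}=L\nu e^{t_n}D_n$ this gives
\[
\varepsilon_n:=D_n\min\{1,e^{t_n}\}\le\frac{1+\kappa}{L\nu}\cdot\frac{D_{n+1}}{1+|t_{n+1}|}\to0 .
\]
By Lemma~\ref{basic}(a) and (b), the following holds for all large $n$.
\begin{itemize}
\item If $t_n<0$, then $D_{n+1}=L\nu\varepsilon_n$, so $r_{n+1}\le\lambda$ and $t_{n+2}\ge0$.
\item If $t_n\ge0$, then $D_n=\varepsilon_n$, so $r_n\le\lambda$ and $t_{n+1}\ge0$.
\end{itemize}
Hence $t_n\ge0$ from some point on, and then $D_n=\varepsilon_n\to0$. By Lemma~\ref{basic}(a) and (c), $r_n\to0$ and $t_n\to+\infty$. But then $D_{n+1}/D_n\to\infty$, which contradicts $D_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that, for each pair $(X,Y)$ in \eqref{pairs},
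\begin{equation}\label{claim}
\text{every closed ball $V$ in $X$ has an image $f^n(V)$, $n\ge1$, that meets $Y$.}
\end{equation}
If this fails for $V$, then Lemma~\ref{volume} and the assumption $\lambda>L^5$ give
\[
\int_V\ \sum_{n\ge0}\frac{D_n^{\,d}}{(1+|t_n|)^{3/2}}\,dm<\infty .
\]
So the series converges at some point of $V$. Since $d\ge2$, at this point $D_n/(1+|t_n|)\to0$, contrary to Lemma~\ref{orbit}. This proves \eqref{claim}.

Now let $U\subset\R^3$ be open and non-empty. By \eqref{claim} for $X=\R^3$, some image $f^n(U)$ meets $\Pi_+$ or $\Pi_-$. Being open, it contains a closed disc in that plane. By \eqref{claim} for that plane, a later image of $U$ meets the $x_3$-axis. This image is open too, and Proposition~\ref{axis} completes the proof.
\end{proof}

\section{Remarks and a question}\label{remarks}

\subsection{Arbitrary scale factors}

The assumption $\lambda>L^5$ was used only to sum a geometric series. For large $\nu$ we can do without it, because Lemma~\ref{basic}(a) then improves by an exponential factor. Put $\delta=\lambda/(2L)$ and $t^+=\max\{t,0\}$.

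\begin{lemma}\label{gain}
Let $A\ge1$ and $M=4(1+\delta)^2A^2$, and suppose that $\kappa\ge Me^M$. Then along every orbit
\[
\phi_n:=\frac{\min\{r_n,\delta\}}{1+t_n^+}\le\delta\sqrt M\,A^{-n}D_n .
\]
\end{lemma}

\begin{proof}
Write $R_{n+1}=|f^{n+1}(x)|=\kappa e^{t_n}$. We first check that
\begin{equation}\label{step}
(1+R_{n+1})\,\phi_{n+1}\le2(1+\delta)L\nu e^{t_n}\min\{r_n,\delta\}.
\end{equation}
For $|u|\le\delta$ the third coordinate of $h(u)$ is at least $\lambda-L\delta=\lambda/2$. So if $r_n\le\delta$, then $t_{n+1}\ge R_{n+1}/2$, the left side of \eqref{step} is at most $2r_{n+1}$, and Lemma~\ref{basic}(a) applies. If $r_n>\delta$, then the left side is at most $(1+R_{n+1})\min\{R_{n+1},\delta\}\le(1+\delta)R_{n+1}$, and the last quantity equals the right side.

Put $g_n=(1+R_{n+1})/(1+t_n^+)$. Then \eqref{step} reads $g_n\phi_{n+1}\le\sqrt M A^{-1}L\nu e^{t_n}\phi_n$. As $\phi_0\le\delta$, it follows that
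\[
g_0\cdots g_{n-1}\,\phi_n\le\delta M^{n/2}A^{-n}D_n .
\]
If $t_n\ge0$ then $g_n\ge\kappa\ge M$, and otherwise $g_n=1+R_{n+1}$. Thus $g_n\ge\min\{M,1+R_{n+1}\}\ge1$. Moreover, $R_{n+1}<M$ implies $R_{n+2}\ge\kappa e^{-M}\ge M$. Hence $g_ng_{n+1}\ge M$ for all $n$, so that $g_0\cdots g_{n-1}\ge M^{(n-1)/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allscales}]
Fix $A\ge1$ with $A^2>L^5/\lambda$, take $M$ from Lemma~\ref{gain}, and let $\nu>\nu_0:=Me^M/\lambda$. Then $\kappa>1/e$, so as before it is enough to prove \eqref{claim}.

Suppose that \eqref{claim} fails for $V$, and put $E_n=A^{-n}D_n$. By Lemma~\ref{volume}, the series $\sum E_n^d(1+|t_n|)^{-3/2}$ converges at some point of $V$. Since $d\ge2$, at this point $E_n(1+|t_n|)^{-3/4}\to0$. By \eqref{height} and $E_{n+1}=A^{-1}L\nu e^{t_n}E_n$ we obtain
\[
\varepsilon_n:=E_n\min\{e^{t_n/4},e^{t_n}\}\to0 .
\]
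Lemma~\ref{gain} now gives the following, with a constant $C$ independent of $n$.
\begin{itemize}
\item If $t_n<0$, then $|t_{n+1}|\le\kappa$, so $\min\{r_{n+1},\delta\}\le C\varepsilon_n$.
\item If $t_n\ge0$, then $1+t_n\le4e^{t_n/4}$, so $\min\{r_n,\delta\}\le C\varepsilon_n$.
\end{itemize}
For large $n$ we have $C\varepsilon_n<\delta<\lambda$, so Lemma~\ref{basic}(b) yields $t_{n+2}\ge0$ in the first case and $t_{n+1}\ge0$ in the second. Hence $t_n\ge0$ from some point on. It follows that $r_n\to0$ and $E_n\to0$. But Lemma~\ref{basic}(c) then gives $t_n\to+\infty$, so $E_{n+1}/E_n\to\infty$, a contradiction.
\end{proof}

\subsection{Zorich maps without invariant planes}

Outside Section~\ref{cells}, our lemmas and Proposition~\ref{axis} use the symmetry \eqref{sym} only through its consequence $\mathfrak h(0,0)=(0,0,1)$. The invariant planes serve to confine the images of a ball to cells, and we do not know how to replace them.

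\begin{question}
Does Theorem~\ref{allscales} remain true if \eqref{sym} is weakened to $\mathfrak h(0,0)=(0,0,1)$?
\end{question}

\end{document}
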